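\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\sG}{\mathcal G}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Cur}{\mathrm{Cur}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
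\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Free field realization by the mean value property]
{Free field realization of higher Kac--Moody algebras\\ by the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwilliam and Williams showed that the higher Kac--Moody factorization algebra
acts on the $\beta\gamma$ system on $\CC^d$ with values in a representation $V$,
at a level given by $\ch_{d+1}(V)$. We give a short, self-contained proof.
In momentum space, the loop integral of every wheel diagram is the Gaussian
average of a holomorphic polynomial, so the mean value property evaluates it.
The finiteness of the theory, the locality of the anomaly, and its exact value
all follow from the resulting formula. We also obtain the comparison with the
sphere algebras of Faonte--Hennion--Kapranov from a Chern--Simons transgression.
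\end{abstract}

\maketitle

A finite-dimensional representation $V$ of a Lie algebra $\fg$ yields a
realization of the affine algebra $\widehat\fg$ by currents quadratic in free
fields $\beta$ and $\gamma$. The level is a multiple of $\Tr_V(xy)$, and one
double contraction computes it. Gwilliam and Williams \cite{GW} extended this
realization to every complex dimension $d$, where the level becomes a trace of
degree $d+1$. Their proof draws on a good deal of general theory, and one may
ask whether a direct calculation still suffices.

This paper has two aims:
\begin{enumerate}
\item to prove their free field realization, together with the anomaly formula
on which it rests, directly from the definitions;
\item to give an equally direct passage from the factorization algebra to the
higher affine algebras of Faonte--Hennion--Kapranov \cite{FHK}.
\end{enumerate}
Here is the statement, in notation recalled in Section~\ref{sec:setup}.

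\begin{mainthm}[\cite{GW}]
Let $d\ge1$, let $V$ be a finite-dimensional representation of a
finite-dimensional complex Lie algebra $\fg$, and let
$\sG=\Omega^{0,*}_c\otimes\fg$ act on the $\beta\gamma$ system on $\CC^d$ with
values in $V$.
\begin{enumerate}
\item[(a)] The effective interaction at scale $L$ converges, without
counterterms, as the ultraviolet cutoff is removed.
\item[(b)] At every scale $L$, the obstruction to the equivariant quantum master
equation is $\hbar\Theta_V$, where
\[
\Theta_V(\alpha)=\frac1{(2\pi i)^d}\,\fj(\ch_{d+1}(V))(\alpha)
=\frac1{(2\pi i)^d\,(d+1)!}\int_{\CC^d}\Tr_V\big(\alpha\,(\partial\alpha)^d\big).
\]
\item[(c)] The classical Noether map lifts to a map of factorization algebras
\[
J^{\rm q}\colon\Cur^{\rm q}_{\hbar\Theta_V}(\sG)\to\Obs^{\rm q}_V .
\]
At any nonzero value of $\hbar$, it gives a map from the higher Kac--Moody
factorization algebra $\UU_{\ch_{d+1}(V)}(\sG)$ to the quantum observables.
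\end{enumerate}
\end{mainthm}

The three parts are Propositions~\ref{prop:finite}, \ref{prop:anomaly}
and~\ref{prop:noether}. The comparison with \cite{FHK} is
Proposition~\ref{prop:sphere}. From the literature on field theory we take only
definitions. The analysis we need is Fourier inversion, dominated convergence,
and the Schwartz kernel theorem.

\subsection*{A view from momentum space}

A wheel with $n+1$ vertices involves $n+1$ positions but only one loop momentum
$\xi\in\CC^d$. The operator $\dbar^*$ contains only holomorphic derivatives, so
the integrand is a Gaussian times a \emph{holomorphic} polynomial in $\xi$.
Integrating over $\xi$ therefore evaluates the polynomial at the center of the
Gaussian. At that point the momenta $v_j$ and heat times $t_j$ of the edges
satisfy
\[
t_0v_0+\dots+t_nv_n=0.
\]
The supertrace over Dolbeault forms vanishes unless the $v_j$ span $\CC^d$, so
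wheels with at most $d$ vertices are zero. The remaining wheels have an
integrable singularity $(t_0+\dots+t_n)^{-d}$. With $d+1$ vertices and one edge
carrying a heat kernel, the supertrace is a determinant of external momenta.
This determinant is the Fourier transform of $\alpha(\partial\alpha)^d$.

\subsection*{A view from earlier work}

The argument in \cite{GW} has five ingredients. Two are general results of
Williams \cite{Wil}: the one-loop finiteness of holomorphic theories, and the
reduction of their anomalies to a wheel with $d+1$ vertices (compare
Costello--Li \cite{CL}). The next two are a classification of invariant local
cocycles and a Gaussian integral in $d^2$ complex variables. The last is the
quantum Noether theorem of Costello--Gwilliam \cite{CG2}. Here
Lemma~\ref{lem:wheel} does the work of the first four. Our formula for
$J^{\rm q}$ is the free case of the construction in \cite{CG2}, and we verify
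its properties by hand. The elementary integral that produces $1/(d+1)!$
already occurs in \cite[Appendix B]{GW}.

Later treatments pursue greater generality. Wang \cite{Wang} proves finiteness
at all loop orders by compactifying the space of heat times.
Gui--Wang--Williams \cite{GWW} use this compactification to construct higher
chiral algebras, and for $d=2$ they obtain a free field realization that
includes vector fields. Yano \cite{Yano} builds Wakimoto-type maps through the
Noether formalism. Closest in spirit to our calculation is the work of
Budzik--Gaiotto--Kulp--Wu--Yu \cite{BGKWY}, who rewrite holomorphic Feynman
integrals as integrals over regions of holomorphic loop momenta. For $d=2$ the
determinant above is visible in their triangle diagram.

Our individual tools are classical. Completing the square in a loop momentum is
textbook practice, and Lemma~\ref{lem:str} is a form of the Berezin--Patodi
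formula of local index theory \cite{BGV}. Section~\ref{sec:sphere} combines the
transgression of \cite{CS} with the type argument behind Bott's vanishing
theorem \cite{Bott}. A related holomorphic descent appears in \cite{LMNS}.

\section{Currents and observables on affine space}\label{sec:setup}

This section recalls the objects in the theorem, following
\cite{Cos,CG1,CG2,GW}, and writes them in terms of operators and generating
functions.

\subsection{Current algebras}

Let $\sG(U)=\Omega^{0,*}_c(U)\otimes\fg$. Throughout, $\alpha$ is a generic
element of total degree one. That is, $\alpha=\sum s_ja_j$, where the
$a_j\in\sG(U)$ are homogeneous and the $s_j$ are independent graded-commuting
parameters of degree $1-|a_j|$. Taking the coefficient of $s_1\cdots s_n$ turns
an expression in $\alpha$ into a graded-symmetric multilinear map on
$\sG(U)[1]$, with all its Koszul signs. Series in $\alpha$ are formal. Limits
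and estimates refer to each multilinear coefficient separately.

The Chevalley--Eilenberg differential on cochains is the odd derivation with
\[
\delta\alpha=-\dbar\alpha+\alpha^2,\qquad \alpha^2=\tfrac12[\alpha,\alpha].
\]
An invariant symmetric form $\theta\in\Sym^{d+1}(\fg^*)^\fg$ gives the local
cocycle
\[
\fj(\theta)(\alpha)=\int\theta(\alpha,\partial\alpha,\dots,\partial\alpha).
\]
We write $\ch_{d+1}(V)$ for the form whose value on $(x,\dots,x)$ is
$\Tr_V(x^{d+1})/(d+1)!$.

In $\Sym(\sG(U)[1])$ the element $\alpha$ has degree zero, and we specify a
linear map on this space by its value on $e^\alpha$. The symmetric powers are
completed, so they consist of compactly supported smooth sections on $U^n$.
All our multilinear maps are continuous, and so they extend uniquely to the
completion by the kernel theorem.

\begin{dfn}
The \emph{higher Kac--Moody factorization algebra} $\UU_\theta(\sG)$ assigns to
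$U$ the space $\Sym(\sG(U)[1])[c]$, with differential determined by
\[
(\dd_\UU+\delta)\,e^\alpha=c\,\fj(\theta)(\alpha)\,e^\alpha .
\]
For $\Theta$ of the form $\fj(\theta)$, the \emph{twisted quantum currents}
$\Cur^{\rm q}_{\hbar\Theta}(\sG)$ assign to $U$ the space
$\Sym(\sG(U)[1])[\hbar]$, with differential determined by
\begin{equation}\label{eq:cur}
(\dd_{\Cur}+\delta)\,e^{\alpha/\hbar}=\Theta(\alpha)\,e^{\alpha/\hbar}.
\end{equation}
In both cases the factorization product is multiplication in the symmetric
algebra.
\end{dfn}

\begin{rmk}
Equation \eqref{eq:cur} says
$\dd_{\Cur}=\dbar+\hbar\,\dd_{CE}+\hbar^d(\hbar\Theta)$. This is the enveloping
BD algebra of the extension by $\hbar\Theta$, in which an $n$-ary bracket
carries $\hbar^{n-1}$. The other common sign convention for $\delta$ amounts to
$\alpha\mapsto-\alpha$, and it multiplies $\Theta_V$ by $(-1)^{d+1}$.
\end{rmk}

\subsection{Heat kernels and propagators}

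All operators act on $\Omega^{0,*}(\CC^d)\otimes V$, with $\alpha$ acting by
multiplication. The odd derivation $\D=\delta+[\dbar,-]$ satisfies
$\D\alpha=\alpha^2$.

Let $\iota_i$ be contraction with $\partial/\partial\bar z_i$, and put
$\iota_v=\sum v^i\iota_i$ for $v\in\CC^d$. Set
\[
\dbar^*=-\sum_i\iota_i\partial_{z_i},\qquad
H=[\dbar,\dbar^*]=-\sum_i\partial_{z_i}\partial_{\bar z_i},\qquad
K_t=e^{-tH}.
\]
The kernel of $K_t$ is $(\pi t)^{-d}e^{-|z-w|^2/t}$, and $K_0=1$. On the plane
wave $e_\xi=\exp(\xi\cdot z-\bar\xi\cdot\bar z)$ these operators act by
\begin{equation}\label{eq:symbols}
\partial_{z_i}=\xi^i,\qquad \dbar^*=-\iota_\xi,\qquad K_t=e^{-t|\xi|^2}.
\end{equation}
Fix $L>0$. For $0\le\eps\le L$ the propagator is the odd operator
\[
P_\eps=\int_\eps^L\dbar^*K_t\,\dd t,\qquad\text{with}\qquad
\D P_\eps=K_\eps-K_L .
\]
Write $P=P_0$. The Fourier multiplier of $P-P_\eps$ is $O(\eps|\xi|)$, so
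$P_\eps\to P$ as maps of Sobolev spaces $H^{s+1}\to H^s$, for every $s$. By the
formula for $K_t$, the kernels also converge in $C^\infty$ away from the
diagonal.

We write $\str$ for the supertrace on the fiber
$\CC[\dd\bar z_1,\dots,\dd\bar z_d]\otimes V$. For an operator $X$ with
Schwartz-class kernel, put $\Str X=\int\str X(z,z)\,\dvol$. This trace is graded
cyclic and vanishes on $[\dbar,X]$. Hence $\delta\Str X=\Str\D X$.

\subsection{The observables of the $\beta\gamma$ system}

The fields are $\gamma\in\Omega^{0,*}\otimes V$ and
$\beta\in\Omega^{d,*}\otimes V^*[d-1]$. A classical observable on $U$ is a
polynomial in the fields whose coefficients are compactly supported
distributions on powers of $U$. These form a complex $\Obs^{\rm cl}_V(U)$, with
differential $Q$ induced by $\dbar$.

An operator $X$ whose kernel is compactly supported in $U\times U$ gives the
observable $\beta X\gamma=\int\langle\beta,X\gamma\rangle$. For signs, $\gamma$
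is an even column vector and $\beta$ is an odd row vector. The classical Noether
map is the algebra map $J^{\rm cl}$ sending $\alpha$ to $\beta\alpha\gamma$.

For an operator $S$ with smooth kernel, let $\partial_S$ be the second-order
operator on observables that contracts $\gamma\beta$ to $S$. For odd $X$ we have
\begin{align}
(Q+\delta)(\beta X\gamma)&=-\beta(\D X)\gamma,\label{eq:rule1}\\
\hbar\,\partial_S\,e^{\beta X\gamma/\hbar}
&=\big(\Str(SX)+\hbar^{-1}\beta XSX\gamma\big)\,e^{\beta X\gamma/\hbar}.
\label{eq:rule2}
\end{align}
The first identity is the Leibniz rule. The two terms in the second come from
contracting within one factor $\beta X\gamma$ and between two such factors.

\begin{dfn}\label{dfn:obs}
Put $\Delta_L=\partial_{K_L}$. The \emph{quantum observables} are
\[
\Obs^{\rm q}_V(U)=\big(\Obs^{\rm cl}_V(U)[\hbar],\;Q+\hbar\Delta_L\big).
\]
The product of observables on disjoint open sets is the Wick product
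$F\star G=\mathrm{mult}\big(e^{\hbar\partial^{12}_P}(F\otimes G)\big)$, where
$\partial_P^{12}$ contracts a field in $F$ with a field in $G$. It is defined
because the kernel of $P$ is smooth off the diagonal.
\end{dfn}

\begin{rmk}
This is the factorization algebra of \cite{CG2}, written at a single scale.
There an observable is a family indexed by parametrices, and the members with
propagators $P'$ and $P''$ are related by $e^{\hbar\partial_{P''-P'}}$. Since
$P-P'$ has a smooth kernel, $e^{\hbar\partial_{P-P'}}$ is invertible and does
not enlarge supports. It identifies such families with elements of the complex
above. When $P'$ is supported close enough to the diagonal, the factorization
product at $P'$ is ordinary multiplication, and this identification carries it
to $\star$. See also \cite[Chapter 4]{CG1}.
\end{rmk}

\section{Wheels in momentum space}\label{sec:wheel}

We now evaluate all the diagrams that will occur. For $t_0,\dots,t_n\ge0$ with
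$T=t_0+\dots+t_n>0$, set
\begin{align*}
w_n(t_0,\dots,t_n)&=\Str\big(K_{t_0}\alpha\cdot\dbar^*K_{t_1}\alpha\cdots
\dbar^*K_{t_n}\alpha\big),\\
w^*_n(t_0,\dots,t_n)&=\Str\big(\dbar^*K_{t_0}\alpha\cdot\dbar^*K_{t_1}\alpha\cdots
\dbar^*K_{t_n}\alpha\big).
\end{align*}

\subsection{The supertrace on a fiber}

\begin{lem}\label{lem:str}
Let $x$ be a product, in any order, of contractions
$\iota_{v_1},\dots,\iota_{v_r}$ and of multiplications by elements of
$\CC[\dd\bar z_1,\dots,\dd\bar z_d]\otimes\End V$.
\begin{enumerate}
\item If the $v_j$ do not span $\CC^d$, then $\str x=0$.
\item If $r=d$, then $(\str x)\,\dvol$ is the top component of
$(-2i)^{-d}\Tr_Vx'$, where $x'$ is obtained by replacing each $\iota_v$ with the
form $v\cdot\dd z$.
\end{enumerate}
\end{lem}

\begin{proof}
The graded commutator of a contraction with a multiplication is a
multiplication. Moving contractions to the left thus writes $x$ as a sum of
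terms $\iota_{v_{j_1}}\cdots\iota_{v_{j_s}}\omega$, with $\omega$ a
multiplication. The only term with $s=r$ is the one given by the Koszul sign
rule.

In one variable, $1$, $\iota$ and $\dd\bar z$ have supertrace $0$, while
$\iota\,\dd\bar z$ has supertrace $1$. The supertrace is multiplicative on
tensor products. So a monomial $\iota_I\,\dd\bar z_J$ contributes only if
$I=J=\{1,\dots,d\}$, and $\str\prod_i(\iota_i\,\dd\bar z_i)=1$. If the $v_j$ do
not span, then $\iota_1\cdots\iota_d$ never occurs, which proves (1). Comparison
with $\prod_i(\dd z_i\,\dd\bar z_i)=(-2i)^d\,\dvol$ proves (2).
\end{proof}

\subsection{The loop integral}

\begin{lem}\label{lem:wheel}
The following hold, with implied constants bounded by products of Schwartz
seminorms of the inputs.
\begin{enumerate}
\item The functions $w_n$ and $w_n^*$ are continuous on $\{T>0\}$ and are
$O(T^{-d})$.
\item If $n<d$, then $w_n=w_n^*=0$.
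\item $\displaystyle w_d=\frac{t_0}{T^{d+1}}\Big(\frac1{(2\pi i)^d}
\int\Tr_V\big(\alpha(\partial\alpha)^d\big)+O(T)\Big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha=\int\hat\alpha(k)\,e_k\,\dd k$, with $\hat\alpha$ of Schwartz
class. Let $\int_k$ denote integration over $k_0+\dots+k_n=0$, normalized so
that $\int_k\hat f_0(k_0)\cdots\hat f_n(k_n)=\int f_0\cdots f_n\,\dvol$.

Multiplication by $e_k$ shifts momentum by $k$. When the operator in either
wheel is applied to $e_\xi$, the factor $K_{t_j}$ therefore acts at momentum
$\xi+q_j$, where $q_j=k_j+\dots+k_n$. By \eqref{eq:symbols} and Fourier
inversion, the wheel equals
\[
\int_k\int_{\CC^d}\frac{\dd\xi}{\pi^{2d}}\;e^{-\sum t_j|\xi+q_j|^2}\,
\str\prod_{j=0}^n\sigma_j(\xi+q_j)\,\hat\alpha(k_j).
\]
Here $\dd\xi$ is Lebesgue measure and $\sigma_j(v)=-\iota_v$, except that
$\sigma_0=1$ in $w_n$. The integral converges absolutely because $T>0$. Put
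\[
m=\frac1T\sum_jt_jq_j,\qquad v_j=q_j-m .
\]
Then $\sum t_jv_j=0$, and so
$\sum t_j|\xi+q_j|^2=T|\xi+m|^2+\sum t_j|v_j|^2$. The supertrace is a
holomorphic polynomial $f$ in $\xi$, so the mean value property gives
$\int f(\xi)\,e^{-T|\xi+m|^2}\dd\xi=(\pi/T)^df(-m)$. Hence the wheel equals
\begin{equation}\label{eq:wheel}
\frac1{(\pi T)^d}\int_ke^{-\sum t_j|v_j|^2}\,
\str\prod_{j=0}^n\sigma_j(v_j)\,\hat\alpha(k_j).
\end{equation}

Since $m$ is a convex combination of the $q_j$, we have
$|v_j|\le2\sum_l|k_l|$ for all $t$. The rapid decay of $\hat\alpha$ now
gives~(1).

The relation $\sum t_jv_j=0$ shows that $v_0,\dots,v_n$ span a space of
dimension at most $n$. So (2) follows from Lemma~\ref{lem:str}(1).

For (3), Lemma~\ref{lem:str}(2) identifies the supertrace, times $\dvol$, with
the top component of
\[
(2i)^{-d}\,\Tr_V\big(\hat\alpha(k_0)\,(v_1\cdot\dd z)\,\hat\alpha(k_1)\cdots
(v_d\cdot\dd z)\,\hat\alpha(k_d)\big).
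\]
This depends on the $v_j$ only through their wedge product. As $q_0=0$, that
product is
\[
(q_1-m)\wedge\dots\wedge(q_d-m)
=\Big(1-\sum_{j=1}^d\frac{t_j}T\Big)\,q_1\wedge\dots\wedge q_d
=\frac{t_0}T\,k_1\wedge\dots\wedge k_d .
\]
Finally, $(k\cdot\dd z)\,\hat\alpha(k)$ is the Fourier transform of
$\partial\alpha$, and the exponential in \eqref{eq:wheel} is
$1+O(T\max_j|v_j|^2)$.
\end{proof}

\section{The charge anomaly and the quantum Noether map}

We prove the three parts of the theorem in order.

\subsection{The effective interaction}

For $\eps>0$, the cutoff effective interaction $I_\eps$ is defined by
\begin{equation}\label{eq:eff}
e^{I_\eps/\hbar}=e^{\hbar\partial_{P_\eps}}\,e^{\beta\alpha\gamma/\hbar}.
\end{equation}

\begin{prop}\label{prop:finite}
We have $I_\eps=\beta B_\eps\gamma+\hbar W_\eps$, where
\[
B_\eps=\sum_{n\ge0}\alpha(P_\eps\alpha)^n,\qquad
W_\eps=\sum_{n\ge1}\frac1n\Str\big((P_\eps\alpha)^n\big).
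\]
As $\eps\to0$, it converges to a functional $I[L]=\beta B\gamma+\hbar W$. This
functional is continuous in $\alpha$ and depends on the fields only near the
support of $\alpha$.
\end{prop}

\begin{proof}
Replace $P_\eps$ by $sP_\eps$. The $s$-derivatives of the two series are
$B_\eps P_\eps B_\eps$ and $\Str(P_\eps B_\eps)$. By \eqref{eq:rule2},
$Z=\exp(\beta B_\eps\gamma/\hbar+W_\eps)$ solves
$\dd Z/\dd s=\hbar\partial_{P_\eps}Z$, with initial value
$e^{\beta\alpha\gamma/\hbar}$. This proves the formula.

The operator $B_\eps$ converges because $P_\eps\to P$ on Sobolev spaces. Each of
its terms begins and ends with $\alpha$, which gives the claim about support.
The term of $W_\eps$ of order $n+1$ is
\[
\frac1{n+1}\int_{[\eps,L]^{n+1}}w_n^*\,\dd t_0\cdots\dd t_n.
\]
By Lemma~\ref{lem:wheel}, it vanishes if $n<d$. If $n\ge d$, it converges to a
continuous functional, because $T^{-d}$ is integrable on $[0,L]^{n+1}$.
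\end{proof}

For $L'>L$, put $S=\int_L^{L'}\dbar^*K_t\,\dd t$. Passing to the limit in
\eqref{eq:eff} gives the renormalization group equation
$e^{I[L']/\hbar}=e^{\hbar\partial_S}e^{I[L]/\hbar}$.

\subsection{The master equation}

\begin{prop}\label{prop:anomaly}
For every $L>0$,
\begin{equation}\label{eq:qme}
(Q+\delta+\hbar\Delta_L)\,e^{I[L]/\hbar}=\Theta_V\,e^{I[L]/\hbar}.
\end{equation}
Equivalently,
$(Q+\delta)I[L]+\frac12\{I[L],I[L]\}_L+\hbar\Delta_LI[L]=\hbar\Theta_V$.
\end{prop}

\begin{proof}
By \eqref{eq:rule1} and \eqref{eq:rule2}, the left side of \eqref{eq:qme} is
$e^{I[L]/\hbar}$ times
\[
\hbar^{-1}\beta\,(BK_LB-\D B)\,\gamma+\big(\delta W+\Str(K_LB)\big).
\]
For the first term, apply $\D$ to $B=\alpha+BP\alpha$:
\[
\D B=\alpha^2+(\D B)P\alpha-B(1-K_L)\alpha+BP\alpha^2 .
\]
Since $\alpha^2+BP\alpha^2=B\alpha$, this reads $(\D B)(1-P\alpha)=BK_L\alpha$.
Thus $\D B=BK_LB$, and the first term vanishes.

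For the second term, keep $\eps>0$. We have
$\D(P_\eps\alpha)=(K_\eps-K_L)\alpha-P_\eps\alpha^2$. Cyclicity of the
supertrace gives
\[
\delta W_\eps=\sum_{n\ge0}\Str\big((K_\eps-K_L)\,\alpha(P_\eps\alpha)^n\big)
-\sum_{n\ge1}\Str\big(\alpha(P_\eps\alpha)^n\big).
\]
Since $w_0=0$ and $K_0=1$, it follows that
\begin{equation}\label{eq:defect}
\delta W_\eps+\Str(K_LB_\eps)=\sum_{n\ge1}\int_{[\eps,L]^n}
\big(w_n(\eps,t)-w_n(0,t)\big)\,\dd t,
\end{equation}
where $t=(t_1,\dots,t_n)$. As $\eps\to0$, the left side tends to
$\delta W+\Str(K_LB)$. We apply Lemma~\ref{lem:wheel} to the right side.

The terms with $n<d$ vanish. For $n>d$, the integrand tends to zero pointwise
and is bounded by a multiple of $(t_1+\dots+t_n)^{-d}$, which is integrable on
$[0,L]^n$. These terms therefore tend to zero.

For $n=d$ we have $w_d(0,t)=0$. The remainder in Lemma~\ref{lem:wheel}(3)
contributes $O(\eps\int T^{-d}\dd t)=O(\eps\log(1/\eps))$. In the main term,
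substitute $t=\eps u$ and integrate one variable at a time:
\[
\int_{[\eps,L]^d}\frac{\eps\,\dd t}{(\eps+t_1+\dots+t_d)^{d+1}}
\;\longrightarrow\;
\int_{[1,\infty)^d}\frac{\dd u}{(1+u_1+\dots+u_d)^{d+1}}
=\frac1{d!}\cdot\frac1{d+1}.
\]
So the limit of \eqref{eq:defect} is $\Theta_V$.
\end{proof}

\subsection{The free field realization}

\begin{prop}\label{prop:noether}
The formula
\[
J^{\rm q}\big(e^{\alpha/\hbar}\big)=e^{I[L]/\hbar}
\]
defines a $\CC[\hbar]$-linear map of factorization algebras
$\Cur^{\rm q}_{\hbar\Theta_V}(\sG)\to\Obs^{\rm q}_V$ that reduces to
$J^{\rm cl}$ modulo $\hbar$. For each $\hbar_0\ne0$, and in particular for
$\hbar_0=(2\pi i)^d$, it induces a map
\[
\UU_{\ch_{d+1}(V)}(\sG)\to\Obs^{\rm q}_V\big|_{\hbar=\hbar_0},
\qquad c\mapsto(2\pi i)^{-d}.
\]
\end{prop}

\begin{proof}
Every term of $I[L]$ has positive order in $\alpha$. So the part of
$e^{I[L]/\hbar}$ of order $n$ has a pole of order at most $n$ in $\hbar$, and
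the coefficient of $\hbar^{-n}$ is $(\beta\alpha\gamma)^n/n!$. Hence $J^{\rm q}$
is defined over $\CC[\hbar]$, preserves the unit, and lifts $J^{\rm cl}$.

By Proposition~\ref{prop:finite}, $J^{\rm q}$ sends currents on $U$ to
observables on $U$. Its formula does not involve $U$, so it respects inclusions
of open sets. Comparing \eqref{eq:cur} with \eqref{eq:qme} shows that it is a
cochain map.

It remains to check products. Let $\alpha'$ and $\alpha''$ be supported in
disjoint open sets. The classical interaction is linear in $\alpha$, so
\eqref{eq:eff} and the Leibniz rule give
\[
e^{I_\eps(\alpha'+\alpha'')/\hbar}
=e^{I_\eps(\alpha')/\hbar}\star_\eps e^{I_\eps(\alpha'')/\hbar},
\]
where $\star_\eps$ is the Wick product formed with $P_\eps$. The two factors
converge as distributions with fixed, disjoint compact supports. Off the
diagonal, $P_\eps\to P$ in $C^\infty$. In the limit we obtain
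\[
J^{\rm q}\big(e^{\alpha'/\hbar}e^{\alpha''/\hbar}\big)
=J^{\rm q}\big(e^{\alpha'/\hbar}\big)\star J^{\rm q}\big(e^{\alpha''/\hbar}\big).
\]
For the last assertion, precompose with $e^\alpha\mapsto e^{\alpha/\hbar_0}$ and
$c\mapsto(2\pi i)^{-d}$.
\end{proof}

This completes the proof of the theorem.

\section{Compactifying along spheres}\label{sec:sphere}

We turn to the second aim, the comparison with \cite{FHK}. The result is again
due to \cite{GW}, where it rests on a direct calculation with an explicit
cochain. Here the cochain comes from Stokes' theorem.

\subsection{Two cocycles}

Let $X=\CC^d\setminus\{0\}$ and $r=|z|$. Consider the forms on $X$ with
coefficients in $\CC[z,\bar z,r^{-2}]$. Let $A^{*,*}$ consist of those that have
total degree zero in $(\bar z,\dd\bar z)$ and are killed by contraction with
$\sum\bar z_i\partial_{\bar z_i}$. This algebra is closed under $\partial$ and
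$\dbar$, and the second condition forces $A^{*,d}=0$. The higher affine algebra
$\widetilde\fg_{d,\theta}$ of \cite{FHK} is the $L_\infty$ central extension of
$A^{0,*}\otimes\fg$ by the cocycle
$\oint_{S^{2d-1}}\theta(a,\partial a,\dots,\partial a)$.

In this section $\alpha$ is a generic element of
$\mathtt G=\Omega^*_c(\RR_{>0})\otimes A^{0,*}\otimes\fg$, regarded as a form on
$\RR_{>0}\times X$. Let $\Gamma(z)=(|z|,z)$, and let $\pi\alpha$ be the
$(0,*)$-part of $\Gamma^*\alpha$. Then $\pi\colon\mathtt G\to r_*\sG$ is a map
of precosheaves of dg Lie algebras. There are two cocycles on $\mathtt G$:
\[
\Theta_0(\alpha)=\fj(\theta)(\pi\alpha),\qquad
\Theta_1(\alpha)=\int_{\RR_{>0}\times S^{2d-1}}
\theta(\alpha,\partial\alpha,\dots,\partial\alpha).
\]
In $\Theta_1$, the operator $\partial$ acts only along $X$.

\begin{lem}\label{lem:cs}
We have $\Theta_1-\Theta_0=\delta\eta$, where $\eta$ is a cochain of order
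$d+1$ that is additive on elements with disjoint supports in $\RR_{>0}$.
\end{lem}

\begin{proof}
Let $\mathbf d$ be the sum of the de Rham differential and $\delta$. For a
$\fg$-valued form $a$ of total degree one, put $F=\mathbf da-a^2$. The
transgression formula of \cite{CS} says that
\[
\CS(a)=(d+1)\int_0^1\theta\Big(a,\big(\tau F+(\tau-\tau^2)a^2\big)^d\Big)\dd\tau
\qquad\text{satisfies}\qquad\mathbf d\CS(a)=\theta(F^{d+1}).
\]
Note that $\CS(a)$ is $\theta(a,F^d)$ plus terms with fewer factors of $F$.

For $a=\pi\alpha$ on $X$, we have $F=\partial\pi\alpha$. Only $\theta(a,F^d)$
contains all of the $\dd z_i$, so $\Theta_0=\int_X\CS(\pi\alpha)$.

For $a=\alpha$ on $\RR_{>0}\times X$, we have $F=\partial\alpha$. Since
$A^{*,d}=0$, the $2d$-form part of $\CS(\alpha)$ is a sum of terms
$\phi(r)\,\dd r\wedge\omega$ with $\omega\in A^{d,d-1}$, and it comes entirely
from $\theta(a,F^d)$. Each $\omega$ is closed, so its integral over the sphere
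of radius $r$ does not depend on $r$. Hence
$\Theta_1=\int_X\CS(\Gamma^*\alpha)$.

Now $\Gamma^*\alpha=\pi\alpha+\mu$, where $\mu=\partial r\wedge u$ and $u$ is a
$(0,*)$-form linear in $\alpha$. On $[0,1]\times X$, take $a=\pi\alpha+s\mu$.
Every term of
\[
F=\partial\pi\alpha+\dd s\wedge\mu+s\big(\mathbf d\mu-[\pi\alpha,\mu]\big)
\]
contains some $\dd z_i$, so $\theta(F^{d+1})=0$. Stokes' theorem gives
$\Theta_1-\Theta_0=\delta\eta$, where $\eta$ is, up to sign,
$\int_{[0,1]\times X}\CS(a)$. The integrand is local, so $\eta$ is additive.

To find the order of $\eta$, note that each contributing term contains
$\dd s\wedge\mu$, and hence $\partial r$. Modulo $\partial r$, the form $a$ has
holomorphic degree zero, while
$F\equiv\partial\pi\alpha+s\,\dbar\partial r\wedge u$ has holomorphic degree one
and is linear in $\alpha$. So only $\theta(a,F^d)$ contributes, and its
contribution has order $d+1$.
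\end{proof}

\subsection{Sphere operators}

\begin{prop}\label{prop:sphere}
For every $\theta\in\Sym^{d+1}(\fg^*)^\fg$, there is a map of factorization
algebras on $\RR_{>0}$,
\[
\UU\big(\Omega^*_c\otimes\widetilde\fg_{d,\theta}\big)\to r_*\UU_\theta(\sG),
\]
with dense image on every nonempty open set. Here $\UU$ denotes
Chevalley--Eilenberg chains. The map comes from an $L_\infty$ map with
components only in arities $1$ and $d+1$.
\end{prop}

\begin{proof}
Integrating the central summand $\Omega^*_c$ maps the source onto the envelope
of $\mathtt G$ twisted by $c\,\Theta_1$. Follow this by
\[
e^\alpha\longmapsto e^{c\,\eta(\alpha)}\,e^{\pi\alpha}.
\]
This is a cochain map because $\delta\eta+\Theta_0=\Theta_1$. It preserves
products because $\eta$ is additive. Its Taylor components are $\pi$
and $c\,\eta$.

The map differs from $\Sym(\pi)$ by a unipotent automorphism of the underlying
graded space, so it suffices to show that $\pi$ has dense image. The algebra
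$A^{0,*}$ contains $z_i$, $\bar z_i/r^2$ and $\dbar(\bar z_i/r^2)$, and
\[
\dd\bar z_i=r^2\,\dbar(\bar z_i/r^2)+2(\bar z_i/r)\,\dbar r .
\]
So the image of $\pi$ contains $\phi(r)f(z,\bar z)\,\dd\bar z_J$ for every
compactly supported $\phi$ and every $\fg$-valued polynomial $f$. These forms
span a dense subspace by the Weierstrass theorem.
\end{proof}

Composing with the pushforward of the map in Proposition~\ref{prop:noether}
realizes the higher affine algebra by free fields.

\begin{cor}
For every $d\ge1$ and $\hbar_0\ne0$, there is a map of factorization algebras on
$\RR_{>0}$,
\[
\UU\big(\Omega^*_c\otimes\widetilde\fg_{d,\ch_{d+1}(V)}\big)
\to r_*\Obs^{\rm q}_V\big|_{\hbar=\hbar_0},
\]
under which the central element acts by $(2\pi i)^{-d}$.
\end{cor}

\begin{rmk}
The classification of local cocycles in \cite{GW} is neither used nor reproved
here. The same holds for the applications given there: the Weyl algebra model
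for the sphere operators, the characters on Hopf manifolds, and the large $N$
limit.
\end{rmk}

\end{document}
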